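\documentclass{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathop{\bf E\/}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of Linear Kernels for\\ Constraint Satisfaction Above Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Williams proved that Boolean CSPs of fixed arity $c$, and permutation
CSPs of arity three, have bikernels with $O(k)$ variables, where $k$ is the
required gain over a random solution. Their central result is that a reduced
system of equations over $\mathbb{F}_2$ with at least $c(c+1)k/2$ variables is
a yes-instance.

We give a short proof with the same constant. It starts from a minimal cover
of the variables by equations and uses no linear algebra. Permutation CSPs are
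then reduced to Boolean CSPs by offering each variable two random positions.
This reduction needs no case analysis and works for every fixed arity.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) consists of variables
and weighted constraints, and we look for a solution that satisfies as much
weight as possible. In a Boolean CSP a solution is a truth assignment. In a
permutation CSP it is a linear ordering of the variables. A uniformly random
solution satisfies, in expectation, an easily computed fraction $\rho$ of the
total weight $W$. For problems such as {\sc Max-E3-Sat} it is
$\mathsf{NP}$-hard to improve on the ratio $\rho$ by any
constant~\cite{hastad}. This leads to a parameterized question.

\begin{quote}
{\sc (Permutation) Max-$c$-CSP Above Average}: Each constraint involves at
most $c$ variables. Does some solution exceed the weight $\rho W$ by at least
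$k$ units?
\end{quote}

The unit is a constant depending on $c$, specified in
Section~\ref{sec:prelim}. An important special case is {\sc Max-$c$-Lin-2},
whose constraints are linear equations over $\mathbb{F}_2$.

\medskip
\noindent {\bf Previous Work.} Questions of this type were promoted by
Mahajan, Raman and Sikdar~\cite{MRS}. Kernels with $O(k^2)$ variables were
found by Alon et al.~\cite{AGKSY} for Boolean constraints and by Gutin et
al.~\cite{GIMY} for ternary permutation constraints. Crowston et
al.~\cite{CGJKR} lowered the Boolean bound to $O(k\log k)$.

The linear bounds are due to Kim and Williams~\cite{KW}. For
{\sc Max-$c$-Lin-2} they build $c$ layers of disjoint equations and show by a
rank argument that any one layer can be satisfied without biasing the other
equations. For permutations of arity at most three they use five reduction
rules, pass to orderings into four buckets, and evaluate particular Fourier
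coefficients.

The simplest later proof that we know for {\sc Max-$c$-Lin-2} is that of
Crowston, Fellows, Gutin, Jones, Rosamond, Thomass\'e and Yeo~\cite{CFG}. They
reduce the system to full rank, write the all-ones vector as a sum of
equations, shorten this sum by repeated linear dependence tests, and run an
elimination algorithm on the result. Their kernel has at most $c(k-1)$
variables in our units, which is smaller than the kernel of~\cite{KW} or ours.
Their argument bounds the rank, and for the variables of the given system it
yields the weaker bound $c^2(k-1)$.

For permutation CSPs of arbitrary fixed arity, Makarychev, Makarychev and
Zhou~\cite{MMZ} obtained a kernel with $O(k^2)$ variables, using a
hypercontractive inequality for the Efron--Stein decomposition. We know of no
earlier linear bound for arity four or more.

\medskip
\noindent {\bf Our contribution.} Call a variable {\em relevant} if the weight
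of some solution can be changed by reassigning that variable alone (in an
ordering, by moving it). We prove the theorem of Kim and Williams in the
following form.

\begin{theorem}\label{main}
Fix $c\geq 2$ and let $\gamma=c(c+1)/2$. In deterministic polynomial time one
can identify the relevant variables of an instance and, if there are $n$ of
them, find a solution of weight at least
\begin{itemize}
\item[(a)] $W/2+n/(2\gamma)$ for {\sc Max-$c$-Lin-2};
\item[(b)] $\rho W+n/(2^c\gamma)$ for Boolean {\sc Max-$c$-CSP};
\item[(c)] $\rho W+n/((2c)!\,\gamma)$ for {\sc Max-$c$-Permutation CSP}.
\end{itemize}
\end{theorem}

The kernels, the parameterized algorithms and the hybrid algorithm
of~\cite{KW} follow, with the same or better constants
(Corollaries~\ref{cor:lin}--\ref{cor:perm}). Part (c) also gives a linear
bikernel for every arity.

Two observations make the proof short. First, in a minimal cover of the
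variables by equations, at least a $2/(c+1)$ fraction of the variables are
covered exactly once. This count replaces the layers of~\cite{KW} and the rank
reduction of~\cite{CFG}. An equation that owns a variable can be satisfied by
flipping it, so the independence tests and the elimination algorithm are not
needed either. Second, once each variable is confined to two random positions,
a permutation CSP is a Boolean CSP, in which every relevant variable stays
relevant with constant probability. This replaces the reduction rules, the
buckets and the coefficient calculations, and it is the larger of the two
savings.

Several ingredients are borrowed. Forcing a family of equations that leaves
the others unbiased is the strategy of~\cite{CGJKR,KW}, and our merging step
adapts the shortening step of~\cite{CFG}. Flipping one bit to make a chosen
monomial positive appears in~\cite{Mak}, and in another form in~\cite{KW}.
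Taking two random candidates per variable is a form of the standard
symmetrization trick (see~\cite[Chapter~10]{OD}). The idea of finding a
monomial that witnesses each variable of an ordering problem comes
from~\cite{KW,GZ}, and the kernel of~\cite{MMZ} also consists of the relevant
variables.

\section{Preliminaries}\label{sec:prelim}

The arity $c\geq2$ is fixed, hidden constants may depend on it, and arithmetic
on weights has unit cost. An instance has a set $V$ of variables and $m$
constraints, with positive integer weights of total $W$. A Boolean constraint
is a predicate of at most $c$ variables with values in $\{-1,+1\}$. A
permutation constraint is a predicate of the relative order of at most $c$
variables. An equation has between $1$ and $c$ variables. We write $w(\cdot)$
for the weight satisfied by a solution. Following the definitions
in~\cite{KW}, an instance with parameter $k\geq1$ is a yes-instance if some
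solution has weight at least
\[
W/2+k/2,\qquad \rho W+k/2^c,\qquad \rho W+k/(c!\,4^c)
\]
for equations, Boolean CSPs and permutation CSPs, respectively.

A {\em bikernel} is an equivalent instance, possibly of another problem, that
is computed in polynomial time and has size and parameter bounded in terms of
$k$. It is a {\em kernel} if the problem is the same. We measure it by its
number of variables.\footnote{This also controls the bit length. An instance
that is longer than the number of its candidate solutions can be solved
outright in polynomial time.}

Irrelevant variables can be {\em eliminated}: set them to $+1$ or, for
orderings, place them last in a fixed order. Each constraint becomes a
constraint on its relevant variables, and every solution has the same weight
as its restriction. Thus the optimum and the average are both unchanged.

Every $f:\{-1,+1\}^V\to\mathbb{R}$ has a unique expansion
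\[
f=\sum_{S\subseteq V}\hat f(S)\chi_S,\qquad
\chi_S(x)=\prod_{v\in S}x_v,\qquad \hat f(S)=\Ex_x[f(x)\chi_S(x)].
\]
The {\em monomials} of $f$ are the nonempty sets $S$ with $\hat f(S)\neq0$.
The mean of $f$ is $\hat f(\emptyset)$, and $f$ depends on exactly the
variables that occur in its monomials.

\section{Max-$c$-Lin-2 Above Average}

Everything rests on the following statement about polynomials.

\begin{theorem}\label{poly}
Let $f$ be a multilinear polynomial of degree at most $c$, with integer
coefficients, in which $n$ variables occur. In polynomial time one can find a
$\pm1$ assignment $y$ with $f(y)\geq \hat f(\emptyset)+n/\gamma$.
\end{theorem}

\begin{proof}
Let $F$ be the family of monomials of $f$.

\smallskip\noindent{\em Cover.}
Take an inclusion-minimal $K\subseteq F$ that covers all $n$ variables, and
let $P$ be the set of variables covered exactly once. By minimality every
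member of $K$ meets $P$. Hence $|K|\leq|P|$, and each member has at most $c-1$
variables outside $P$. These variables are covered at least twice, so
\[
n\;\leq\;|P|+\frac{c-1}{2}\,|K|\;\leq\;\frac{c+1}{2}\,|P|.
\]

\noindent{\em Merge.}
From now on $P$ is fixed. The {\em parts} $S\cap P$, for $S\in K$, are
nonempty and partition $P$. While there is a $T\in F$ such that $T\cap P$ is a
union of two or more parts, replace the corresponding members of $K$ by $T$.
Each replacement shrinks $K$ and merges parts, so the parts still partition
$P$. When we stop, $|K|\geq |P|/c\geq n/\gamma$.

\smallskip\noindent{\em Flip.}
For each $S\in K$ pick a variable $p_S\in S\cap P$. It lies in no other member
of $K$. Draw $x$ uniformly, and obtain $y$ by flipping $x_{p_S}$ for every
$S\in K$ with $\hat f(S)\chi_S(x)<0$. For $T\in F$, let
$J=\{S\in K: p_S\in T\}$. Then
\begin{equation}\label{eq:flip}
\chi_T(y)=\chi_T(x)\prod_{S\in J}\sgn(\hat f(S))\,\chi_S(x).
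\end{equation}
If $T\in K$, then $J=\{T\}$ and $\hat f(T)\chi_T(y)=|\hat f(T)|\geq1$. If
$T\notin K$, then \eqref{eq:flip} has mean zero. Otherwise $T$ would be the
symmetric difference of the members of $J$. Since $T$ is nonempty and not in
$K$, this forces $|J|\geq2$, and $T\cap P$ would be a union of two or more
parts. Therefore
\[
\Ex_x[f(y)]\;\geq\;\hat f(\emptyset)+|K|\;\geq\;\hat f(\emptyset)+n/\gamma .
\]
By \eqref{eq:flip}, $f(y)$ is an explicit polynomial in $x$ with at most
$|F|+1$ terms. Fix the coordinates of $x$ one at a time so that its constant
term never decreases. The resulting $y$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
In $\pm1$ notation an equation reads $\chi_S(x)=b$ with $b\in\{-1,+1\}$. Its
contribution to $f=2w-W$ is its weight times $b\chi_S$. Collect like terms and
apply Theorem~\ref{poly}.
\end{proof}

If no two equations contradict each other, then nothing cancels and every
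variable that appears is relevant. These are the {\em reduced} systems
of~\cite{KW}.

\begin{corollary}\label{cor:lin}
An instance of {\sc Max-$c$-Lin-2 Above Average} with at least $c(c+1)k/2$
relevant variables is a yes-instance, and a witness can be found in polynomial
time. The problem has a kernel with fewer than $c(c+1)k/2$ variables and can
be decided in $O(2^{c(c+1)k/2}\cdot m)$ time.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{main}(a). The polynomial $f$ is
formed in $O(m)$ time by radix sorting its terms. If $n\geq\gamma k$, answer
yes. Otherwise the equations $\chi_S=\sgn(\hat f(S))$, with weights
$|\hat f(S)|$, form the kernel, and we try its $2^n$ assignments.
\end{proof}

\section{Boolean Max-$c$-CSP Above Average}

The passage from predicates to polynomials is the usual
one~\cite{AGKSY,CGJKR}.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
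The coefficients of a predicate of at most $c$ variables are multiples of
$2^{-c}$, and can be read off its truth table. So $f=2^cw$ has integer
coefficients, degree at most $c$ and mean $2^c\rho W$. Apply
Theorem~\ref{poly}.
\end{proof}

\begin{corollary}\label{cor:bool}
Corollary~\ref{cor:lin} holds equally for Boolean {\sc Max-$c$-CSP Above
Average}.
\end{corollary}

\begin{proof}
The polynomial $2^cw$ is formed in $O(m)$ time. If $n\geq\gamma k$, then
Theorem~\ref{main}(b) supplies a witness. Otherwise eliminate the irrelevant
variables to get the kernel, and search it exhaustively.
\end{proof}

We also recover the hybrid algorithm of~\cite{KW}, of the kind introduced
in~\cite{VWW}. The proof in~\cite{KW} counts constraints, which is the case
$W=m$ below.

\begin{corollary}\label{cor:hybrid}
Given $\eps>0$ and an instance of Boolean {\sc Max-$c$-CSP}, one can find
either a $(\rho+\eps/2^c)$-approximate solution in polynomial time, or an
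optimal solution in time $2^{c(c+1)\eps W/2}$ times a polynomial.
\end{corollary}

\begin{proof}
If $n\geq\gamma\eps W$, then Theorem~\ref{main}(b) gives weight at least
$(\rho+\eps/2^c)W$. Otherwise try all assignments to the relevant variables.
\end{proof}

\section{Max-$c$-Permutation CSP Above Average}

Give each variable $v$ two {\em copies}, $(v,+1)$ and $(v,-1)$, and let
$\sigma$ be a linear ordering of all the copies. An assignment
$x\in\{-1,+1\}^V$ selects the copies $(v,x_v)$, whose positions in $\sigma$
define an ordering $\sigma[x]$ of $V$. Put
\[
g_\sigma(x)=w(\sigma[x]).
\]
For fixed $\sigma$, this is the objective function of a Boolean CSP of arity
at most $c$. For fixed $x$ and uniform $\sigma$, the ordering $\sigma[x]$ is
uniform, so $\Ex_\sigma[\hat g_\sigma(\emptyset)]=\rho W$.

Call a set {\em active} if it is a monomial of $g_\sigma$ for some $\sigma$.
Active sets have size at most $c$. Two orderings of $V$ differ only in the
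position of $v$ if and only if they can be written as $\sigma[x]$ and
$\sigma[x']$ with $x,x'$ differing only at $v$. Hence a variable is relevant
if and only if it lies in an active set.

\begin{lemma}\label{lem:active}
Let $S$ be an inclusion-maximal active set. Then $\hat g_\sigma(S)$ depends
only on the relative order of the $2|S|$ copies of the variables in $S$. For
uniform $\sigma$ it is nonzero with probability at least $2^c/(2c)!$.
\end{lemma}

\begin{proof}
Let $u\notin S$ and $b\in\{-1,+1\}$. By maximality,
$\hat g_\sigma(S\cup\{u\})=0$ for every $\sigma$. So substituting $x_u=b$ in
$g_\sigma$ leaves the coefficient of $\chi_S$ unchanged. After this
substitution the copy $(u,-b)$ is never selected, so moving that copy does not
affect $\hat g_\sigma(S)$. As $u$ and $b$ were arbitrary, the first claim
follows.

Since $S$ is active, one of the $(2|S|)!$ equally likely relative orders gives
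a nonzero coefficient. Exchanging the two copies of a variable in $S$ only
negates the coefficient, so at least $2^{|S|}$ orders do. Finally,
$2^s/(2s)!$ decreases with $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
For each relevant $v$, fix a maximal active set $S_v$ containing $v$. Let
$N(\sigma)$ be the number of relevant $v$ with $\hat g_\sigma(S_v)\neq0$. Then
$g_\sigma$ depends on at least $N(\sigma)$ variables, so part (b) finds an $x$
with
\[
w(\sigma[x])\;\geq\;\Psi(\sigma):=\hat g_\sigma(\emptyset)+\frac{N(\sigma)}{2^c\gamma}.
\]
By Lemma~\ref{lem:active}, $\Ex_\sigma[\Psi(\sigma)]\geq\rho W+n/((2c)!\,\gamma)$.
This proves the bound.

It remains to make the choices in polynomial time. For each nonempty $S$ of
size at most $c$ and each order of its copies, extend that order arbitrarily
to some $\sigma$ and test whether $\hat g_\sigma(S)\neq0$. Only active sets
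pass a test, and by the lemma every maximal active set passes one. This
identifies the relevant variables and the sets $S_v$. Now $\Psi$ is a sum of
$m+n$ terms, each determined by the relative order of at most $2c$ copies, so
its expectation given any prefix of $\sigma$ is computable in polynomial time.
Build $\sigma$ from left to right without letting this expectation decrease.
\end{proof}

\begin{corollary}\label{cor:perm}
For every fixed $c$, {\sc Max-$c$-Permutation CSP Above Average} has a
bikernel with fewer than $\frac{(2c)!\,\gamma}{c!\,4^c}\,k$ variables. For
$c=2,3$ it can be solved in time $2^{O(k)}$ times a polynomial.
\end{corollary}

\begin{proof}
If $n$ reaches the stated bound, Theorem~\ref{main}(c) supplies a witness.
Otherwise eliminate the irrelevant variables.

For $c\leq3$ we finish as in~\cite{KW}, by dynamic programming over
subsets~\cite{BFKKT}. Set aside the constraints on fewer than two variables,
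which are constant. Split every other constraint into the orders $(u,v)$ or
$(u,v,u')$ that it accepts, and charge each order to its second entry $v$.
Whether the order is satisfied depends only on the set $A$ of variables
preceding $v$. Let $h(A,v)$ be the satisfied weight charged to $v$. The
recurrence
\[
D(\emptyset)=0,\qquad
D(B)=\max_{v\in B}\bigl(D(B\setminus\{v\})+h(B\setminus\{v\},v)\bigr)
\]
then computes the optimum from a table of $2^n$ entries.
\end{proof}

The bound is $9k/4$ for $c=2$ and $45k/4$ for $c=3$, against $10k$ and $15k$
in~\cite{KW}.\footnote{Section 5 of~\cite{KW} writes the target as $\rho W+k$,
but the unit $1/(c!\,4^c)$ from its Section 2 is needed for the constant $15$.
Indeed, $6k-1$ disjoint copies of the unit-weight constraints $(2,1)$,
$(1,3,2)$, $(3,1,2)$ form an irreducible instance with $18k-3$ variables and
optimum $\rho W+k-1/6$.}

We end with a remark that the kernel does not need. The bounds of~\cite{KW}
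are phrased for {\em irreducible} instances, and ours apply to these as well,
because all their variables are relevant. In such an instance each constraint
prescribes one order of two or three variables, every variable occurs, and
$(u,v)$ and $(v,u)$ are not both present. Moreover, no triple carries the
three rotations of an order, or all three orders that put one given variable
before another. These $2+6$ patterns are all the ways to choose one order for
each middle variable. So in each triple, some variable is the middle of none
of the ternary constraints on that triple.

If $v$ occurs only in binary constraints, take one of them, place its two
variables side by side, and swap them. The weight changes. Otherwise take a
constrained triple containing $v$ and place it first, with the other variables
fixed. For $z$ in the triple, let $M_z$ be the sum of the weights of the two
orderings that have $z$ in the middle of the triple. Constraints that meet the
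triple in at most two variables contribute equally to the three sums, so the
$M_z$ are not all equal. They would be equal if $v$ were irrelevant.

\end{document}
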